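# A short proof of the characterization of weak transport-entropy inequalities on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gozlan, Roberto, Samson, Shu and Tetali characterized the measures on ℝ that satisfy a weak transport-entropy inequality with a convex cost quadratic near zero. We give a short proof of their theorem, in full generality and with better constants in both directions. For sufficiency, we apply an elementary Poincaré inequality once, to a function $e^F$ under the exponential law tilted by $e^{-F}$. For necessity, we test the inequality on one explicit measure.

## 1. Introduction

Fix $t_o>0$ and a convex function $\theta:[0,\infty)\to[0,\infty)$ with $\theta(t)=t^2$ on $[0,t_o]$. Then $\theta$ is an increasing bijection, and
$$\omega(u):=\theta^{-1}(u+t_o^2),\qquad u\ge0,$$
is concave and increasing, with $\omega(0)=t_o$.

Let $\mathcal P_1$ be the set of probability measures on $\mathbb R$ with a finite first moment, and let $H$ denote relative entropy. For $a>0$ and $\nu_1,\nu_2\in\mathcal P_1$, the weak transport cost associated with $\theta(a\,\cdot)$ is
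$$\overline{\mathcal T}_a(\nu_2|\nu_1):=\inf\ \mathbb E\,\theta\big(a\,|X_1-\mathbb E[X_2|X_1]|\big),$$
where the infimum is over all couplings $X_1\sim\nu_1$, $X_2\sim\nu_2$.

Let $\tau(ds)=\frac12e^{-|s|}ds$. Given $\mu\in\mathcal P_1$, the map
$$U(s):=\inf\{x:\ \mu(-\infty,x]\ge\tau(-\infty,s]\}$$
is non-decreasing and sends $\tau$ to $\mu$. Consider three conditions on $\mu$:

- $(T_a^+)$: $\ \overline{\mathcal T}_a(\nu|\mu)\le H(\nu|\mu)$ for all $\nu\in\mathcal P_1$.
- $(T_a^-)$: $\ \overline{\mathcal T}_a(\mu|\nu)\le H(\nu|\mu)$ for all $\nu\in\mathcal P_1$.
- $(M_b)$: $\ U(s+u)-U(s)\le\omega(u)/b$ for all $s\in\mathbb R$ and $u>0$.

The first two together form the inequality $\overline{\mathrm T}(\theta(a\,\cdot))$ of [9].

**Theorem.** *Let $\mu\in\mathcal P_1$.*

**(A)** *If $(M_b)$ holds, then $(T_a^+)$ and $(T_a^-)$ hold with*
$$a=\frac{\min(1,t_o)}{30\,\omega(2)}\,b.$$

**(B)** *If $(T_a^-)$ holds, then $(M_b)$ holds with*
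$$b=\frac{t_o}{4\,\omega(\log2)}\,a.$$

### Previous work

The equivalence is the main result of Gozlan, Roberto, Samson, Shu and Tetali [9, Theorem 1.2 of the arXiv version]. They prove (A) with $210$ in place of $30$. They prove (B) assuming both $(T_a^+)$ and $(T_a^-)$, with $8\,\omega(\log 3)$ in place of $4\,\omega(\log2)$. The conditions weaken as $a$ and $b$ decrease, so the theorem above contains theirs, constants included.

Their proof splits $\theta$ into a quadratic-linear part and a part vanishing near zero.

1. The first part is treated with a discrete logarithmic Sobolev inequality for $\tau$, its transfer to convex and concave functions under $\mu$, and the Hamilton–Jacobi method.
2. The second part, and the necessity of $(M_b)$, rest on Gozlan's characterization of classical transport inequalities [8, Theorem 2.2].
3. The parts are recombined by showing that one coupling is optimal for all convex costs. This uses the theorems of Strassen and Rado, the geometry of the permutahedron, and an approximation argument.

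Other approaches to the third step were found later [2, 3]. For the quadratic-linear cost, Feldheim, Marsiglietti, Nayar and Wang [7] independently gave a direct proof for symmetric measures. Adamczak and Strzelecki [1] treated that cost in $\mathbb R^n$, using logarithmic Sobolev inequalities and Hamilton–Jacobi equations.

Shu and Strzelecki [13] showed that $(T_a^-)$ alone implies $(M_b)$ for some $b$. Their argument (Proposition 4.1 of the February 2017 preprint) assumes $\int_0^\infty\theta(d_1x+d_2)e^{-x}dx<\infty$ for all $d_1,d_2>0$. It uses [8], and quotes [9] for sufficiency. I know of no earlier proof of the general theorem that avoids the three steps above.

### What is new

The proof below uses none of these three steps, and it does not split the cost. It improves both constants, and it gives (B) with no growth assumption on $\theta$.

The main observation is that if $m=e^{-F}\tau$ is a probability measure, then
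$$\operatorname{Var}_m(e^F)=\int e^F\,d\tau-1 .$$
A Poincaré inequality for $m$ therefore leads directly to an infimum convolution inequality. We take for $F$ a Lipschitz envelope of the test function in an integer-valued metric. This one choice handles both the jumps of $U$ and the growth of $\theta$.

Several ingredients have precedents. Infimum convolution inequalities, and the use of a convex combination in Step 2 below, are due to Maurey [11]; see also [7]. The lemma of Section 2 is a variant of discrete Poincaré inequalities of Bobkov and Götze [5], and its shift argument is close to [7, Lemma 1]. One-sided discrete gradients are used for weak transport in [12]. Applying Poincaré inequalities to exponentials is classical [4, 6].

### The one result we quote

We use Kantorovich duality for weak costs [10, Theorem 2.11(3)]. It holds for arbitrary pairs of measures with finite first moment, in any dimension, and for every finite nonnegative convex cost that grows at least linearly. In our setting, put
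$$Qf(x):=\inf_y\{f(y)+\theta(a|x-y|)\}.$$
Then, for all $\nu_1,\nu_2\in\mathcal P_1$,
$$\overline{\mathcal T}_a(\nu_2|\nu_1)=\sup_f\Big\{\int Qf\,d\nu_1-\int f\,d\nu_2\Big\},\tag{1}$$
where $f$ ranges over convex Lipschitz functions bounded below. The proof in [9] also relies on (1). We use it only at the end of the proof of (A), to pass from functions to couplings.

## 2. A Poincaré inequality

For $\Phi:\mathbb R\to\mathbb R$ bounded below, define the one-sided gradient
$$D\Phi(s):=\Phi(s)-\inf_{|t-s|\le2}\Phi(t)\ \ge 0.$$
An infimum over a moving window of fixed positive length is a Borel function of $s$, since its strict sublevel sets are unions of nondegenerate intervals. This settles all measurability questions below.

**Lemma.** *Let $m$ be a probability measure with a density $w$ such that $w(s+\operatorname{sgn}s)\le\frac49w(s)$ for all $s\neq0$. Then every Borel function $\Phi\in L^2(m)$ that is bounded below satisfies*
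$$\operatorname{Var}_m(\Phi)\le13\int(D\Phi)^2\,dm .$$

*Proof.* Write $\|\cdot\|$ for the norm of $L^2(m)$. Set $P\Psi(s)=\Psi(s-\operatorname{sgn}s)$ for $|s|>1$, and $P\Psi(s)=0$ for $|s|\le1$. Then
$$\|P\Psi\|^2=\int\Psi(s)^2\,w(s+\operatorname{sgn}s)\,ds\le\tfrac49\|\Psi\|^2 .$$
Subtract a constant from $\Phi$ so that $\inf_{[-1,1]}\Phi=0$. Then, pointwise,
$$|\Phi-P\Phi|\le\max(D\Phi,\,PD\Phi).$$
Indeed, for $|s|\le1$ we have $0\le\Phi(s)\le D\Phi(s)$. For $|s|>1$, the difference between $\Phi(s)$ and $\Phi(s-\operatorname{sgn}s)$ is at most the value of $D\Phi$ at the point where $\Phi$ is larger. Hence
$$\tfrac13\|\Phi\|\le\|\Phi\|-\|P\Phi\|\le\|\Phi-P\Phi\|\le\sqrt{1+\tfrac49}\ \|D\Phi\| .$$
Since $\operatorname{Var}_m(\Phi)\le\|\Phi\|^2$, the lemma follows. ∎

## 3. Proof of (A)

Assume $(M_b)$, and let $a$ be as in (A). Let $f:\mathbb R\to\mathbb R$ be convex and bounded below. We shall prove Maurey's inequality
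$$\int e^{Qf}d\mu\int e^{-f}d\mu\le1.\tag{2}$$

### Step 1. Rescaling the hypothesis

Put $\varepsilon=\frac1{15}$ and $c(x)=\frac12\theta(2a|x|)$. Let $d(s,t)=\lceil|s-t|/2\rceil$, which is a metric on $\mathbb R$. We claim that
$$c\big(\lambda(U(s)-U(t))\big)\le\varepsilon^2\lambda^2\qquad\text{if }|s-t|\le2,\ 0\le\lambda\le1,\tag{3}$$
$$c\big(U(s)-U(t)\big)\le\varepsilon\, d(s,t)\qquad\text{for all }s,t.\tag{4}$$

Let $k=2a/b$, so that $k\,\omega(2)=\varepsilon\min(1,t_o)$ and $k\le\varepsilon$. By $(M_b)$,
$$2a|U(s)-U(t)|\le k\,\omega(|s-t|).$$
This gives (3), because $\theta(x)=x^2$ on $[0,k\,\omega(2)]$.

For (4), let $n=d(s,t)\ge1$. Since $\theta$ is convex and $k\le1$, the increments of $\theta(k\,\cdot)$ are at most $k$ times those of $\theta$. Also $\theta(\omega(2n))-\theta(\omega(2))=2n-2$. Therefore
$$2c\big(U(s)-U(t)\big)\le\theta\big(k\,\omega(2n)\big)\le\theta\big(k\,\omega(2)\big)+k(2n-2)\le\varepsilon^2+\varepsilon(2n-2)\le2\varepsilon n .$$

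### Step 2. A Lipschitz envelope

Define
$$F(s):=\inf_t\{f(U(t))+\varepsilon\,d(s,t)\}.$$
This function is bounded below, satisfies $F\le f\circ U$, and is $\varepsilon$-Lipschitz for $d$. In particular $DF\le\varepsilon$. We claim that
$$(Qf)\circ U\le F-14\,(DF)^2.\tag{5}$$

Let $g(z)=\inf_y\{f(y)+c(z-y)\}$. It is convex, as an infimum convolution of convex functions, and $g\circ U\le F$ by (4). Convexity of $\theta$ gives $\theta(a|x-y|)\le c(x-z)+c(z-y)$, so
$$Qf(x)\le g(z)+c(x-z)\qquad\text{for all }x,z.$$
Take $x=U(s)$ and $z=(1-\lambda)U(s)+\lambda U(t)$, where $|t-s|\le2$ and $0\le\lambda\le1$. By the convexity of $g$ and (3),
$$Qf(U(s))\le(1-\lambda)F(s)+\lambda F(t)+\varepsilon^2\lambda^2 .$$
The infimum of the right side over $t$ is $F(s)-\lambda DF(s)+\varepsilon^2\lambda^2$. Choosing $\lambda=15\,DF(s)\in[0,1]$ gives (5).

### Step 3. The variance identity

Adding a constant to $f$ adds the same constant to $F$ and $Qf$, and does not affect (2). We may therefore assume that $m:=e^{-F}\tau$ is a probability measure. Then
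$$\int e^{-f}d\mu\le\int e^{-F}d\tau=1 .$$

The density $w(s)=\frac12e^{-|s|-F(s)}$ of $m$ satisfies $w(s+\operatorname{sgn}s)\le e^{\varepsilon-1}w(s)\le\frac49w(s)$ for $s\ne0$. Moreover $e^F\in L^2(m)$, because $F(s)\le F(0)+\varepsilon(1+|s|)$. Finally,
$$D(e^F)=e^F(1-e^{-DF})\le e^F\,DF.$$
The lemma, applied to $\Phi=e^F$, thus gives
$$\int e^F d\tau-1=\operatorname{Var}_m(e^F)\le13\int e^F(DF)^2\,d\tau .\tag{6}$$

For $0\le v\le\frac1{98}$ we have $e^{-14v}\le1-14v+98v^2\le1-13v$. Apply this with $v=(DF)^2\le\frac1{225}$. By (5) and (6),
$$\int e^{Qf}d\mu\le\int e^{F-14(DF)^2}d\tau\le\int e^F\big(1-13(DF)^2\big)\,d\tau\le1 .$$
This proves (2).

### Conclusion

Jensen's inequality gives $\int\varphi\,d\nu\le H(\nu|\mu)+\log\int e^\varphi d\mu$ for $\varphi\in L^1(\nu)$. Let $\nu_1,\nu_2\in\mathcal P_1$, and let $f$ be as in (1). Since $\inf f\le Qf\le f$, we may apply this bound to $(Qf,\nu_1)$ and to $(-f,\nu_2)$. Adding the two bounds, then using (2) and (1), we obtain
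$$\overline{\mathcal T}_a(\nu_2|\nu_1)\le H(\nu_1|\mu)+H(\nu_2|\mu).$$
Taking $\nu_1=\mu$ gives $(T_a^+)$, and taking $\nu_2=\mu$ gives $(T_a^-)$. ∎

## 4. Proof of (B)

Assume $(T_a^-)$. By the definition of $U$, whether or not $\mu$ has atoms,
$$\mu(U(s),\infty)\le\tau(s,\infty)\le\mu[U(s),\infty)\qquad\text{for all }s.\tag{7}$$
We first show that, for $0\le s<t$,
$$U(t)-U(s)\le\frac2a\,\theta^{-1}(t-s+\log2).\tag{8}$$

Put $x=U(s)$ and $y=U(t)$. We may assume $x<y$. Let $A=[y,\infty)$, $q=\mu(A)$ and $p=\mu(x,\infty)$. By (7),
$$\tfrac12e^{-t}\le q\le p\le\tfrac12e^{-s}\le\tfrac12 .$$
We test $(T_a^-)$ on
$$\nu:=2p\,\mu(\,\cdot\,|A)+(1-2p)\,\mu(\,\cdot\,|A^c).$$
Its density with respect to $\mu$ is $2p/q$ on $A$ and at most $1$ elsewhere. So $\nu\in\mathcal P_1$ and
$$H(\nu|\mu)\le2p\log(2p/q)\le2p\,(t-s+\log2).\tag{9}$$

Let $Y\sim\nu$ and $X\sim\mu$ be coupled in any way, and put $r=\frac1q\int_A(z-x)\,\mu(dz)\ge y-x$. Then
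$$\mathbb E(X-x)_+\le qr+(p-q)(y-x)\le pr,$$
and hence
$$\mathbb E\big[(Y-X)\mathbf 1_{Y\in A}\big]\ge\mathbb E\big[(Y-x)\mathbf 1_{Y\in A}\big]-\mathbb E(X-x)_+\ge2pr-pr\ge p\,(y-x).$$
The event $\{Y\in A\}$ has probability $2p$. Conditionally on it, $Y-\mathbb E[X|Y]$ therefore has mean at least $(y-x)/2$. Jensen's inequality on this event yields
$$\overline{\mathcal T}_a(\mu|\nu)\ge2p\,\theta\big(a(y-x)/2\big).$$
Together with (9) and $(T_a^-)$, this proves (8).

The argument used only $(T_a^-)$ and (7). Both are preserved when $\mu$ is reflected and $U(s)$ is replaced by $-U(-s)$. So (8) also holds for $s<t\le0$. Splitting $[s,s+u]$ at $0$ if necessary, we get, for all $s\in\mathbb R$ and $u>0$,
$$U(s+u)-U(s)\le\frac4a\,\theta^{-1}(u+\log2)\le\frac4a\,\omega(u+\log2)\le\frac{4\,\omega(\log2)}{a\,t_o}\,\omega(u).$$
The last inequality holds because $\log\omega$ is concave and $\omega(0)=t_o$. This is $(M_b)$ with the stated $b$. ∎

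## References

1. R. Adamczak, M. Strzelecki, *On the convex Poincaré inequality and weak transportation inequalities*, Bernoulli 25 (2019). arXiv:1703.01765.
2. A. Alfonsi, J. Corbetta, B. Jourdain, *Sampling of probability measures in the convex order by Wasserstein projection*, Ann. Inst. H. Poincaré Probab. Statist. 56 (2020).
3. J. Backhoff-Veraguas, M. Beiglböck, G. Pammer, *Weak monotone rearrangement on the line*, Electron. Commun. Probab. 25 (2020).
4. S. Aida, D. Stroock, *Moment estimates derived from Poincaré and logarithmic Sobolev inequalities*, Math. Res. Lett. 1 (1994).
5. S. G. Bobkov, F. Götze, *Discrete isoperimetric and Poincaré-type inequalities*, Probab. Theory Related Fields 114 (1999).
6. S. G. Bobkov, M. Ledoux, *Poincaré's inequalities and Talagrand's concentration phenomenon for the exponential distribution*, Probab. Theory Related Fields 107 (1997).
7. N. Feldheim, A. Marsiglietti, P. Nayar, J. Wang, *A note on the convex infimum convolution inequality*, Bernoulli 24 (2018). arXiv:1505.00240.
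8. N. Gozlan, *Transport-entropy inequalities on the line*, Electron. J. Probab. 17 (2012), no. 49.
9. N. Gozlan, C. Roberto, P.-M. Samson, Y. Shu, P. Tetali, *Characterization of a class of weak transport-entropy inequalities on the line*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018). arXiv:1509.04202.
10. N. Gozlan, C. Roberto, P.-M. Samson, P. Tetali, *Kantorovich duality for general transport costs and applications*, J. Funct. Anal. 273 (2017). arXiv:1412.7480.
11. B. Maurey, *Some deviation inequalities*, Geom. Funct. Anal. 1 (1991).
12. Y. Shu, *Hamilton-Jacobi equations on graph and applications*, Potential Anal. 48 (2018). arXiv:1512.02416.
13. Y. Shu, M. Strzelecki, *A characterization of a class of convex log-Sobolev inequalities on the real line*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018). arXiv:1702.04698.
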